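\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\numberwithin{equation}{section}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\p{\partial}
\newcommand\R{{\mathbb R}}
\newcommand\bx{{\boldsymbol x}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Generic nonvariationality of path structures]{Generic nonvariationality of path structures:\\ optimal order and optimal topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many derivatives does it take to see that a generic path structure in dimension $n+1\ge3$ has no Lagrangian? Kruglikov and Matveev showed that five suffice for $n=2$ and four for $n>2$, and left the optimal regularity open. We prove that the exact jet order is $4$ for $n=2$, $3$ for $n=3$ and $2$ for $n\ge4$: generic jets of this order are not variational, and generic jets of lower order are.

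Obstructions that are not pointwise need fewer derivatives. A $C^1$-generic path structure has no Lagrangian on a given open set of directions. A $C^0$-generic path structure has no regular Lagrangian defined for all directions, and in particular is not Finsler. Both statements also hold for projective structures. In dimension $3$ we show that the first of these obstructions is destroyed by $C^0$-small perturbations.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{Definitions and motivations}\label{S11}

Let $M$ be a manifold of dimension $n+1$ with local coordinates $\bx=(x^0,\dots,x^n)$. All objects are $C^\infty$-smooth. A {\it path structure} on $M$ is a family of oriented unparameterized curves, called paths, which locally are the solutions of a system
\begin{equation}\label{spray}
x^i_{tt}+h^i(\bx,\bx_t)=0,\qquad 0\le i\le n,
\end{equation}
with $h$ smooth for $\bx_t\neq0$ and positively homogeneous of degree two in $\bx_t$. The structure is {\it reversible} if $h$ can be chosen even in $\bx_t$, and {\it projective} if $h$ can be chosen quadratic in $\bx_t$.

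Let $STM$ be the bundle of oriented tangent directions. On its part where $x^0_t>0$ we use the coordinates $z=(x,y,p)\in\R^{2n+1}$ given by $x=x^0$, $y^i=x^i$, $p^i=x^i_t/x^0_t$. There the paths are the graphs of the solutions of
\begin{equation}\label{ODE}
\ddot y^i=f^i(x,y,\dot y),\qquad 1\le i\le n,
\end{equation}
where $f^i=p^ih^0-h^i$ is evaluated at $\bx_t=(1,p)$. We write $J^k=J^k(\R^{2n+1},\R^n)$ for the space of $k$-jets of such $f$.

Let $U\subset STM$ be open. A {\it Lagrangian on $U$} for a path structure is a function $\hat L(\bx,\bx_t)$ on the cone over $U$, positively homogeneous of degree one in $\bx_t$, such that its Hessian in $\bx_t$ has rank $n$ and its extremals are the paths. (For the reduction of higher order Lagrangians to first order see \cite[Proposition 1]{KM}.) In terms of $L(x,y,p)=\hat L(x,y,1,p)$, the requirement is that the matrix $\phi=(L_{p^ip^j})$ be nondegenerate and that \eqref{ODE} be equivalent to the Euler--Lagrange system of $L$. We call the Lagrangian {\it definite} if $\phi$ is positive or negative definite at every point. A structure is {\it variational on $U$} if it has a Lagrangian on $U$, and {\it variational} if this holds with $U=STM$. Geodesics of a Finsler metric are the basic example. A jet in $J^k$ is called variational if it is the jet of a system that is variational on some neighbourhood of the base point.

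Recognizing variational systems is the classical inverse problem of the calculus of variations. For $n=1$ it is always locally solvable \cite{Dar}, so {\it we assume $n\ge2$ throughout}. J.~Douglas \cite{D} analysed the case $n=2$ and found systems without a Lagrangian. Algebraic constraints on $\phi$ for general $n$ were developed by M.~Henneaux \cite{H} and W.~Sarlet \cite{S}. For the subsequent theory see the books of I.~Anderson and G.~Thompson \cite{AT} and of J.~Grifone and Z.~Muzsnay \cite{GM}, and the more recent papers \cite{CMS,DP,PMM}.

The closest predecessor of this work is the paper of B.~Kruglikov and V.~Matveev \cite{KM}. Its main theorem gives an open dense set of nonvariational jets in $J^5$ for $n=2$ and in $J^4$ for $n>2$. They deduce that generic path structures and generic projective structures are not variational, in the $C^5$ and $C^4$ topology respectively, and they leave open the question of the optimal regularity \cite[\S6]{KM}. This question has two parts, one about the order of the jets and one about the topology, and the answers turn out to be different.

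\subsection{Results}\label{S12}

We begin with the order of the jets.

\begin{theorem}\label{T1}
Let $\ell=4$ for $n=2$, $\ell=3$ for $n=3$, and $\ell=2$ for $n\ge4$.
\begin{enumerate}[\rm(a)]
\item There is a nonempty Zariski open set $\mathcal U\subset J^\ell$ containing no variational jet. Thus system \eqref{ODE} is not variational on $U$ whenever $j^\ell f(U)$ meets $\mathcal U$.
\item For every $k<\ell$ there is a nonempty Zariski open subset of $J^k$ consisting of variational jets. Thus the order in {\rm(a)} cannot be lowered for any $n$.
\end{enumerate}
\end{theorem}

For $n=2,3$, part (a) uses the same constraints as \cite{D,KM}, with an exact count of their order. For $n\ge4$ we also use the curvature constraint, which is classical as well \cite{S,GM}. The main content of the theorem is (b), which says that no obstruction of lower order exists.

To discuss topologies, let $\mathfrak P$ be one of the following three spaces: all path structures on $M$, the reversible ones, or the projective ones. A path structure is an oriented line field on $STM$, and this defines the $C^k$ topologies on $\mathfrak P$. One may take either the compact-open or the Whitney version: our open conditions involve only compact sets, and our perturbations are supported in a fixed compact set.

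Theorem \ref{T1}(b) might suggest that $C^\ell$ is also the optimal topology. It is not, because a Lagrangian on a fixed set $U$ has to exist along path segments of definite length.

\begin{theorem}\label{T2}
Let $U\subset STM$ be open and nonempty. The structures in $\mathfrak P$ that are not variational on $U$ contain a set which is $C^1$-open and $C^\infty$-dense in $\mathfrak P$.
\end{theorem}

For definite Lagrangians no derivatives are needed.

\begin{theorem}\label{T3}
Let $U\subset STM$ be open and nonempty. The structures in $\mathfrak P$ that have no definite Lagrangian on $U$ contain a set which is $C^0$-open and $C^0$-dense in $\mathfrak P$.
\end{theorem}

A Lagrangian defined for all directions is automatically definite (Lemma \ref{Ldef}). Hence for such Lagrangians the genericity statements of \cite{KM} hold in the weakest of the $C^k$ topologies.

\begin{cor}\label{Cor}
In every dimension $n+1\ge3$, the variational structures are nowhere dense in $\mathfrak P$ in the $C^0$ topology. In particular, a $C^0$-generic path structure or projective structure does not come from any Finsler or Riemannian metric.
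\end{cor}

The obstruction behind Theorem \ref{T3} is dynamical. The action of a positive definite Lagrangian of \eqref{ODE} decreases along the heat flow $y_s=y_{xx}-f(x,y,y_x)$. For scalar equations this is how T.~Zelenyak \cite{Z} and H.~Matano \cite{Ma} construct Lyapunov functions, see also \cite{LF}. We use their observation in the opposite direction. We build a system whose heat flow has a trapping region without equilibria, and show that this property survives $C^0$-small perturbations of $f$.

Our last result shows that Theorem \ref{T2} becomes false if ``$C^1$-open'' is replaced by ``$C^0$-open''.

\begin{theorem}\label{T4}
Let $n=2$, let $\mathcal P$ be a path structure and let $z_0\in STM$. There are a neighbourhood $U$ of $z_0$ and a $C^1$-neighbourhood $\mathcal N$ of $\mathcal P$ such that every structure in $\mathcal N$ is a limit of path structures that are variational on $U$. The convergence holds in $C^0$, and in $C^{0,\alpha}$ for every $\alpha<1$.
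\end{theorem}

\section{PDE setup for the inverse problem}\label{S2}

The material of this section is known. We include the derivations because their precise form is used later.

\subsection{The fundamental system}\label{S21}

Put $D_0=\p_x+p^j\p_{y^j}$ and $D=D_0+f^j\p_{p^j}$. For a function $L(x,y,p)$ with $\phi=L_{pp}$ define
\begin{equation}\label{E}
E_f(L)=DL_p-L_y=E_0(L)+\phi f,\qquad E_0(L)=D_0L_p-L_y .
\end{equation}
Along an arbitrary curve $y(x)$ we have
\begin{equation}\label{var}
\tfrac{d}{dx}L_p-L_y=E_f(L)+\phi\,(\ddot y-f).
\end{equation}
So $L$ is a Lagrangian of \eqref{ODE} if and only if $E_f(L)=0$ and $\det\phi\ne0$.

Consider the matrices $P=(\p f^i/\p p^j)$, $K=(\p f^i/\p y^j)$ and $N=(L_{p^iy^j})$, where $i$ is the row index. The Jacobian matrices of $E_f(L)$ in $p$ and in $y$ are
\begin{equation}\label{dE}
\p_pE_f(L)=D\phi+\phi P+N-N^t,\qquad \p_yE_f(L)=DN+\phi K-L_{yy}.
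\end{equation}
Suppose that $E_f(L)=0$. We take the symmetric part of the first matrix, and eliminate $N-N^t$ from the skew-symmetric parts of the two. This gives
\begin{equation}\label{fund}
D\phi=-\tfrac12(\phi P+P^t\phi),\qquad D(\phi P-P^t\phi)=2(\phi K-K^t\phi).
\end{equation}
Set
$$
A=DP-2K-\tfrac12P^2,\qquad B'=DB+\tfrac12(BP-PB)\quad\text{for any matrix function }B.
$$
By the first equation in \eqref{fund},
$$
D(\phi P)-2\phi K=\phi A-\tfrac12P^t\phi P,\qquad D(\phi B)=\phi B'-\tfrac12(\phi BP+P^t\phi B).
$$
The first identity and the second equation in \eqref{fund} show that $\phi A$ is symmetric. The second identity shows that $\phi B'$ is symmetric whenever $\phi B$ is. We obtain the constraints of Douglas:
\begin{equation}\label{alg}
\phi A,\quad \phi A',\quad \phi A''\quad\text{are symmetric.}
\end{equation}
The entries of $A$, $A'$, $A''$ are polynomials on $J^2$, $J^3$, $J^4$ respectively. In passing from \eqref{fund} to \eqref{alg} we differentiated only along $D$. Therefore \eqref{alg} holds for every symmetric solution $\phi$ of \eqref{fund} along a single trajectory of $D$.

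Next, differentiate $\phi_{ik}A^k_j-\phi_{jk}A^k_i=0$ by $p^l$ and take the cyclic sum over $i,j,l$. The derivatives of $\phi$ cancel, because $L_{ppp}$ is totally symmetric. What remains is the curvature constraint
\begin{equation}\label{curv}
\phi_{ik}R^k_{jl}+\phi_{jk}R^k_{li}+\phi_{lk}R^k_{ij}=0,\qquad R^k_{ij}=\p_{p^i}A^k_j-\p_{p^j}A^k_i .
\end{equation}
Third derivatives of $f$ enter $\p_{p^i}A^k_j$ only through $D(f^k_{p^ip^j})$, which is symmetric in $i,j$. Hence the $R^k_{ij}$ are polynomials on $J^2$.

\subsection{Lagrangians defined for all directions}\label{S22}

\begin{lemma}\label{Ldef}
Let $\hat L$ be smooth and positively homogeneous of degree one on $\R^{n+1}\setminus\{0\}$, and let its Hessian $H$ have rank $n$ everywhere. Then $H$ is semidefinite everywhere. Consequently every Lagrangian on $STM$ is definite.
\end{lemma}

\begin{proof}
The kernel of $H$ at $v$ is $\R v$. The function $\frac12|\nabla\hat L|^2$ is homogeneous of degree zero, so it attains its maximum at some $v$. At this point $H\,\nabla\hat L=0$, that is, $\nabla\hat L=cv$ with $c\in\R$. Since $H$ is homogeneous of degree $-1$, the second derivative of $\frac12|\nabla\hat L|^2$ at $v$ in a direction $w$ equals $|Hw|^2-c\,w^tHw$. This is nonpositive, so $c\,w^tHw>0$ for $w\notin\R v$. Thus $H$ is semidefinite at $v$. Its rank is constant and the domain is connected, so its signature is constant. Finally, $\phi$ is the restriction of $H$ to a hyperplane transversal to the kernel.
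\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{Generic jets of order $\ell$ are not variational}\label{S31}

Consider the following linear system for a symmetric matrix $\phi$:
\begin{itemize}
\item for $n=2$, all three conditions \eqref{alg};
\item for $n=3$, the first two conditions \eqref{alg};
\item for $n\ge4$, the first condition \eqref{alg} together with \eqref{curv}.
\end{itemize}
Its coefficients are polynomials on $J^\ell$. The set $\mathcal U$ of jets for which $\phi=0$ is the only solution is therefore Zariski open, and it contains no variational jet. We exhibit a point of $\mathcal U$ over $z=0$.

Let $e_{ij}$ be the matrix units and put $f_*=K(x)y$, where
\begin{equation}\label{lin}
K(x)=\begin{cases}\op{diag}(1,2)+x\,e_{12}+x^2e_{21},& n=2,\\
\op{diag}(1,\dots,n)+x\,(e_{12}+e_{23}+\dots+e_{n1}),& n\ge3.\end{cases}
\end{equation}
For this system $A=-2K$, $A'=-2K_x$ and $A''=-2K_{xx}$. At the origin the symmetry of $\phi A$ forces $\phi$ to be diagonal. If $n\ge3$, the symmetry of $\phi A'$ then gives $\phi=0$. If $n=2$, it gives $\phi_{11}=0$, and the symmetry of $\phi A''$ gives $\phi_{22}=0$. This settles $n=2,3$.

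For $n\ge4$ take $f^k=k\,y^k+y^{k+1}p^{k+2}$, $1\le k\le n$, with the indices read modulo $n$. Then
$$
A^k_j=-2k\,\delta^k_j+p^{k+1}\delta^{k+2}_j-2p^{k+2}\delta^{k+1}_j+O(|y|^2).
$$
At the origin $\phi$ must again be diagonal, and the only nonzero components of $R$ are $R^k_{k+1,k+2}=-R^k_{k+2,k+1}=3$. Since $n\ge4$, the $n$ sets $\{k,k+1,k+2\}$ are distinct. So \eqref{curv} for the triple $(k,k+1,k+2)$ reads $3\phi_{kk}=0$. This proves (a).

\subsection{Generic jets of lower order are variational}\label{S32}

The projections between jet spaces map Zariski open sets to Zariski open sets, so it suffices to prove (b) for $k=\ell-1$. Every jet $j^kf(z)\in J^k$ defines a linear map
$$
\mathcal E_f\colon\ j^{k+2}L(z)\mapsto j^k\bigl(E_f(L)\bigr)(z),
$$
whose matrix depends polynomially on the jet. Suppose that $\ker\mathcal E_f$ contains the jet of a function $L$ with $\det\phi(z)\neq0$. Then $L$ is a Lagrangian of $f-\phi^{-1}E_f(L)$ near $z$, and this system has the same $k$-jet at $z$ as $f$. So $j^kf(z)$ is variational.

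It is enough to find {\it one} jet for which
\begin{equation}\label{good}
\mathcal E_f\text{ is surjective, and }\ker\mathcal E_f\text{ contains an element with }\det\phi(z)\ne0 .
\end{equation}
Indeed, choose a nonzero maximal minor of $\mathcal E_f$, and fix the coordinates of the given kernel element that do not belong to the columns of this minor. Cramer's rule extends this element to a kernel element depending rationally on the point of $J^k$. Its $\det\phi$ is a nonzero rational function, and (b) follows.

We will find such a jet at $z=0$, close to that of the flat system $f=0$. Write $\mathcal E_0$ for the map of the flat system at $z=0$.

\begin{lemma}\label{Lcok}
The codimension of the image of $\mathcal E_0$ is $0$ for $k=1$, at most $4$ for $(n,k)=(3,2)$, and at most $6$ for $(n,k)=(2,3)$.
\end{lemma}

\begin{proof}
A linear functional on the target has the form $g\mapsto\sum_i\bigl(X^i(\p_x,\p_y,\p_p)g_i\bigr)(0)$, where $X(\tau,\eta,\xi)$ is a vector of polynomials of degree at most $k$. For $L=e^{\tau x+\eta\cdot y+\xi\cdot p}$ we have $E_0(L)=\bigl((\tau+\eta\cdot p)\xi-\eta\bigr)L$. Hence a functional that annihilates the image satisfies
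$$
(\tau+\eta\cdot\p_\xi)(\xi\cdot X)=2\,\eta\cdot X .
$$
Let $Y$ be the top homogeneous part of $X$, and let $d$ be its degree. The terms of degree $d+2$ and $d+1$ in this identity give
\begin{equation}\label{top}
\xi\cdot Y=0,\qquad \eta\cdot Y|_{\tau=0}=0 .
\end{equation}
So the codimension is at most $\sum_{d\le k}\dim Z_d$, where $Z_d$ is the space of homogeneous solutions of \eqref{top} of degree $d$.

Clearly $Z_0=0$. The linear solutions of $\xi\cdot Y=0$ are $Y=C\xi$ with a constant skew-symmetric matrix $C$, so $Z_1=0$. For $n=3$, the restriction of $Y\in Z_2$ to $\tau=0$ is orthogonal to $\xi$ and $\eta$, so it is a constant multiple of $\xi\times\eta$. Thus $Y=c\,\xi\times\eta+\tau C\xi$ and $\dim Z_2=4$. For $n=2$, the restriction of $Y\in Z_d$ to $\tau=0$ vanishes. Thus $Y=\tau q\cdot(-\xi_2,\xi_1)$, where $q$ is a homogeneous polynomial of degree $d-2$ in five variables. This gives $\dim Z_2=1$ and $\dim Z_3=5$.
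\end{proof}

For $n\ge4$ we have $k=1$, and \eqref{good} holds for $f=0$ with $L=\frac12|p|^2$. Now let $n=2$ or $3$. Take a function $V$ that is affine in $p$, and put $F=-E_0(V)$. Then $\frac12|p|^2+\eps V$ is a Lagrangian of $f=\eps F$, so the second half of \eqref{good} holds for every $\eps$. By \eqref{E} we have $\mathcal E_{\eps F}=\mathcal E_0+\eps\mathcal F$, where $\mathcal F(j^{k+2}L(0))=j^k(\phi F)(0)$. We will choose $V$ so that
\begin{equation}\label{trans}
\op{im}\mathcal E_0+\mathcal F(\ker\mathcal E_0)\quad\text{is the whole target space.}
\end{equation}
This implies that $\mathcal E_{\eps F}$ is surjective for small $\eps\neq0$. Indeed, for arbitrary $a$ and for $b\in\ker\mathcal E_0$ we have $\mathcal E_{\eps F}(a+b/\eps)=\mathcal E_0a+\mathcal Fb+\eps\mathcal Fa$, and this is a small perturbation of a surjective linear map of $(a,b)$.

To verify \eqref{trans} we use the following operators on vector functions $g$; the second is defined for $n=3$, and $\epsilon_{ijl}$ is the Levi-Civita symbol:
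$$
\sigma_{ij}(g)=D_0(\p_{p^j}g_i-\p_{p^i}g_j)-2(\p_{y^j}g_i-\p_{y^i}g_j),\qquad
\rho(g)=\sum\epsilon_{ijl}\,\p_{y^j}\p_{p^l}g_i .
$$
By \eqref{dE} with $f=0$, both vanish on every $g=E_0(L)$. Put
$$
\mathcal C(g)=\bigl(\sigma_{12}(g),\sigma_{13}(g),\sigma_{23}(g),\rho(g)\bigr)(0)\in\R^4\ \ (n=3),\qquad
\mathcal C(g)=j^1\bigl(\sigma_{12}(g)\bigr)(0)\in\R^6\ \ (n=2).
$$
In both cases $\mathcal C$ depends only on $j^kg(0)$ and vanishes on $\op{im}\mathcal E_0$. It suffices to show that $\mathcal C\mathcal F$ maps $\ker\mathcal E_0$ onto $\R^4$, respectively $\R^6$. For then $\ker\mathcal C=\op{im}\mathcal E_0$ by Lemma \ref{Lcok}, and \eqref{trans} follows.

\smallskip
{\it The case $n=3$.} Take $V=\frac12\sum_jj\,(y^j)^2+y^1y^2p^3$, so that
$$
F=\bigl(y^1+y^2p^3,\ \ 2y^2+y^1p^3,\ \ 3y^3-y^2p^1-y^1p^2\bigr).
$$
For every constant symmetric matrix $\phi$ the function $L=\frac12p^t\phi p$ solves $E_0(L)=0$. We have $\sigma_{ij}(\phi F)(0)=2(i-j)\phi_{ij}$, so the first three components of $\mathcal C(\phi F)$ take arbitrary values. For $\phi=\op{diag}(1,0,0)$ we get $\mathcal C(\phi F)=(0,0,0,1)$. Hence the map is onto.

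\smallskip
{\it The case $n=2$.} Take $V=\frac12(y^1)^2+xy^1y^2$, so that $F=(y^1+xy^2,\ xy^1)$. For $a\in\R^2$ put $u=a\cdot y$ and $v=a\cdot p$. The three functions
$$
\tfrac12v^2,\qquad \tfrac16v^3,\qquad \tfrac12uv^2-\tfrac16xv^3
$$
solve $E_0(L)=0$. For them $\phi=\psi\,aa^t$, with $\psi=1$, $v$, $u-xv$ respectively. The derivatives of $\psi$ contribute only symmetric matrices to $\p_p(\phi F)$ and $\p_y(\phi F)$, and we find
$$
\sigma_{12}(\phi F)=2\psi\,\bigl(a_1a_2+x(a_2^2-a_1^2)\bigr).
$$
The choices $a=(1,\pm1)$ give, up to nonzero factors, the $1$-jets of $1$, $p^1\pm p^2$ and $y^1\pm y^2$. The choice $a=(0,1)$, $\psi=1$ gives the $1$-jet of $2x$. These jets span $\R^6$, and Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

Let $\mathcal U'\subset J^4$ be the Zariski open set of jets for which \eqref{alg} forces a symmetric matrix $\phi$ to vanish. By \S\ref{S31} it contains $j^4f_*(0)$ for every $n\ge2$, with $f_*$ given by \eqref{lin}. Although $\mathcal U'$ is defined through higher derivatives of $f$, the equations \eqref{fund} involve only first derivatives once they are integrated along a path. This leads to the following stability property.

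\begin{proposition}\label{P1}
Let $j^4f(0)\in\mathcal U'$, and let $B$ be a closed ball about $0$ in the domain of $f$. Then no system sufficiently close to $f$ in $C^1(B)$ is variational on a neighbourhood of $B$.
\end{proposition}

\begin{proof}
Suppose that $f_m\to f$ in $C^1(B)$ and that $f_m$ has a Lagrangian $L_m$. Let $z_m(x)$ and $z(x)$ be the trajectories of $f_m$ and $f$ with $z_m(0)=z(0)=0$. On some fixed interval $|x|\le a$ they stay in $B$, and $z_m\to z$ uniformly. Let $P_m,K_m,\phi_m$ be the matrices of \S\ref{S21} for $f_m$ and $L_m$, evaluated along $z_m$. Then $P_m$ and $K_m$ converge uniformly to the matrices $P$ and $K$ of $f$ along $z$.

Multiply $L_m$ by a constant so that $\|\phi_m(0)\|=1$, and pass to a subsequence for which $\phi_m(0)$ converges. The first equation in \eqref{fund} is a linear ODE for $\phi_m$ with uniformly convergent coefficients. So $\phi_m$ converges uniformly to a smooth symmetric solution $\phi$ of the same equation along $z$, with $\|\phi(0)\|=1$. The second equation in \eqref{fund} says that
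$$
\bigl(\phi_mP_m-P_m^t\phi_m\bigr)\Big|_0^x=2\int_0^x(\phi_mK_m-K_m^t\phi_m)\,dx ,
$$
and this identity passes to the limit. Thus $\phi$ solves both equations \eqref{fund} along $z$, and hence satisfies \eqref{alg}. Since $j^4f(0)\in\mathcal U'$, we get $\phi(0)=0$, a contradiction.
\end{proof}

Choose coordinates in which $z=0$ is a point of $U$. By Proposition \ref{P1}, every structure with $j^4f(0)\in\mathcal U'$ lies in the $C^1$-interior of the set of structures that are not variational on $U$. It remains to see that the structures with $j^4f(0)\in\mathcal U'$ are $C^\infty$-dense in $\mathfrak P$.

The system $f_*$ comes from the projective structure $h^0_*=0$, $h_*^i=-f_*^i(x,y)(x^0_t)^2$. Let $\chi$ be a function on $M$ with compact support in the chart, equal to $1$ near the origin. If $h$ defines a structure in $\mathfrak P$, then so does $h+\eps\chi\,(h_*-h)$. The $4$-jet of the new structure at $0$ is $(1-\eps)j^4f(0)+\eps j^4f_*(0)$. It lies in $\mathcal U'$ for $\eps=1$, and hence for all but finitely many $\eps$. Letting $\eps\to0$ finishes the proof. \qed

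\begin{remark}\rm
The proof of Proposition \ref{P1} uses $L_m$ only near one trajectory, and the initial points $z_m(0)$ may be any points tending to $0$. It therefore applies to the Lagrangians $\sqrt{|g_m(\bx_t,\bx_t)|}$ of pseudo-Riemannian metrics $g_m$: take the initial directions non-null. So a $C^1$-generic projective structure is not metrizable in any signature.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{S5}

We first construct one system that cannot be uniformly approximated by systems with a definite Lagrangian. Then we insert a small copy of it into an arbitrary structure.

\subsection{A model system}\label{S51}

Write $y=(y',y'')\in\R^2\times\R^{n-2}$, and let $\mathsf R$ be the rotation of $\R^2$ by a right angle. Put
$$
v(y)=\Bigl(\bigl(1-\tfrac43|y'|^2\bigr)y'+\mathsf Ry',\ -y''\Bigr),\qquad G(y)=-y-\kappa\,v(y),
$$
and let $Q=\{(x,y,p):\ 0\le x\le\pi,\ |y|\le4,\ |p|\le4\}$.

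\begin{proposition}\label{P2}
There is $\kappa\in(0,1)$, depending only on $n$, with the following property. If $f$ is smooth near $Q$ and $|f-G|\le\kappa^2$ on $Q$, then \eqref{ODE} has no definite Lagrangian on a neighbourhood of $Q$.
\end{proposition}

\begin{proof}
Below $C$ denotes constants that depend only on $n$. Write $f=-y-\kappa\,b(x,y,p)$. Then $|b-v|\le\kappa$ and $|b|\le C$ on $Q$. We use the scalar product $\langle a,\tilde a\rangle=\frac2\pi\int_0^\pi a\cdot\tilde a\,dx$ on $L^2([0,\pi],\R^n)$, with norm $\|\cdot\|$. For an integer $d\ge2$, let $\Pi_d$ be the orthogonal projection onto the space of curves
$$
y(x)=c\sin x+r(x),\qquad r(x)=\sum_{m=2}^dc_m\sin mx,\qquad c,c_m\in\R^n .
$$
On this finite-dimensional space consider the Galerkin approximation of the heat flow,
\begin{equation}\label{heat}
y_s=\Pi_dw,\qquad w=y_{xx}-f(x,y,y_x)=y_{xx}+y+\kappa\,b(x,y,y_x),
\end{equation}
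with initial data $c=(1,0,\dots,0)$, $r=0$ at $s=0$. If $b_m$ are the sine coefficients of $b(x,y,y_x)$, this ODE reads
\begin{equation}\label{modes}
\frac{dc}{ds}=\kappa b_1,\qquad \frac{dc_m}{ds}=-(m^2-1)c_m+\kappa b_m\quad(2\le m\le d).
\end{equation}

{\it Step 1: the solution is trapped and never slows down.} Let
$$
T=\{c\in\R^n:\ \tfrac12\le|c'|\le2,\ |c''|\le1\}.
$$
Consider the compact region given by $c\in T$ and $\|r\|_{C^1}\le1$. It contains the initial point in its interior. For curves in this region $|y|,|y_x|\le\sqrt5+1<4$, so \eqref{heat} is defined and $\|b\|\le C$. We estimate the solution while it stays there.

Put $\|r\|_*^2=\sum_{m\ge2}m^{7/2}|c_m|^2$. For $m\ge2$ we have $m^2-1\ge1+m^2/2$, and hence $m^{7/4}e^{-(m^2-1)s}\le Cs^{-7/8}e^{-s}$ for $s>0$. Variation of constants in \eqref{modes} and Minkowski's inequality give
\begin{equation}\label{rest}
\|r\|_*\le C\kappa\int_0^\infty s^{-7/8}e^{-s}\,ds\le C\kappa .
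\end{equation}
By the Cauchy--Schwarz inequality, for every $m_0\ge2$,
\begin{equation}\label{tail}
\sum_{m\ge m_0}m|c_m|\le\Bigl(\sum_{m\ge m_0}m^{-3/2}\Bigr)^{1/2}\|r\|_* .
\end{equation}
In particular $\|r\|_{C^1}\le C\kappa$. It follows that $|b(x,y,y_x)-v(c\sin x)|\le C\kappa$. Since $\frac2\pi\int_0^\pi\sin^4x\,dx=\frac34$, we obtain
$$
|b_1-v_0(c)|\le C\kappa,\qquad v_0(c)=\bigl((1-|c'|^2)c'+\mathsf Rc',\ -c''\bigr).
$$
Fix $\kappa$ so small that these bounds give $\|r\|_*\le1$, $\|r\|_{C^1}\le\frac12$ and $|b_1-v_0(c)|\le\frac14$. This choice depends neither on $f$ nor on $d$.

The inward normal component of $v_0$ equals $\frac38$ on $|c'|=\frac12$, equals $6$ on $|c'|=2$, and equals $1$ on $|c''|=1$. All three exceed $\frac14$. Hence the solution cannot reach the boundary of the region, and it exists for all $s\ge0$. Moreover $|v_0(c)|\ge|c'|\ge\frac12$ on $T$, so
\begin{equation}\label{speed}
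\|y_s\|\ge\kappa|b_1|\ge\kappa/4\qquad\text{for all }s\ge0\text{ and all }d.
\end{equation}

{\it Step 2: the Galerkin error is uniformly small.} Let $\mathcal K$ be the set of all sine series $c\sin x+r$, finite or infinite, with $c\in T$, $\|r\|_*\le1$ and $\|r\|_{C^1}\le1$. It contains all the solutions from Step 1, and by \eqref{tail} it is compact in $C^1$. So the set $\{b(x,y,y_x):y\in\mathcal K\}$ is compact in $L^2$, and $\Pi_d$ converges to the identity uniformly on it. Since $w-y_s=\kappa(1-\Pi_d)\,b$, there are numbers $\delta_d\to0$ such that
$$
\|w-y_s\|\le\delta_d\qquad\text{for all }s\ge0 .
$$

{\it Step 3: the action decreases without bound.} Suppose that $L$ is a definite Lagrangian. After changing its sign if necessary, the eigenvalues of $\phi$ on $Q$ lie in an interval $[\mu_1,\mu_2]$ with $\mu_1>0$. Choose $d$ with $\mu_2\delta_d\le\mu_1\kappa/8$, and put $\mathcal A(s)=\frac2\pi\int_0^\pi L(x,y,y_x)\,dx$. The variation $y_s$ vanishes at $x=0$ and $x=\pi$. So \eqref{var} and \eqref{speed} give
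$$
\frac{d\mathcal A}{ds}=-\langle\phi w,y_s\rangle\le-\mu_1\|y_s\|^2+\mu_2\delta_d\|y_s\|\le-\frac{\mu_1}2\|y_s\|^2\le-\frac{\mu_1\kappa^2}{32}.
$$
Thus $\mathcal A(s)\to-\infty$. This is impossible, because $L$ is bounded on $Q$.
\end{proof}

\subsection{Inserting the model}\label{S52}

Take a structure in $\mathfrak P$ and a point of $U$. Choose coordinates in which this point is $z=0$ and the corresponding path is the $x$-axis. Then $f(x,0,0)=0$, so $|f|\le C_f(|y|+|p|)$ near $0$ for some constant $C_f$. For $\delta,\eps\in(0,1]$ introduce new coordinates by
$$
x=\delta\bar x,\qquad y=\eps\delta^2\bar y,\qquad p=\eps\delta\bar p .
$$
In them the right-hand side of \eqref{ODE} is $\bar f=\eps^{-1}f(\delta\bar x,\eps\delta^2\bar y,\eps\delta\bar p)$. For small $\delta$ we therefore have $|\bar f|\le8C_f\delta$ on the box $\{(\bar x,\bar y,\bar p)\in Q\}$, independently of $\eps$.

Let $\chi(\bar x,\bar y)$ be a compactly supported function equal to $1$ for $0\le\bar x\le\pi$, $|\bar y|\le4$. Fix $\delta$ so small that $8C_f\delta\le\kappa^2/2$ and that, for all $\eps\le1$, the box lies in $U$ and the support of $\chi$ lies in a fixed compact part of the chart. Perturb \eqref{spray} by
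$$
h^0_\eps=h^0,\qquad h^i_\eps=h^i-\eps\,\chi(\bar x,\bar y)\,G^i(\bar y)\,(x^0_t)^2,\quad 1\le i\le n .
$$
The added term is quadratic in the velocity, so the new structure $\mathcal P_\eps$ belongs to $\mathfrak P$. Since $\chi G$ is bounded, $\mathcal P_\eps$ tends to the given structure in $C^0$ as $\eps\to0$.

On the box, $\mathcal P_\eps$ has right-hand side $\bar f+G$, which differs from $G$ by at most $\kappa^2/2$. By Proposition \ref{P2}, each $\mathcal P_\eps$ has a $C^0$-neighbourhood in which no structure admits a definite Lagrangian on $U$. This proves Theorem \ref{T3}. Corollary \ref{Cor} follows from it and Lemma \ref{Ldef}. \qed

\section{Proof of Theorem \ref{T4}}\label{S6}

Let $n=2$ and choose coordinates with $z_0=0$. For $z$ near $0$, let $I(z)=(I^1,I^2)$ be the value of $p$ at $x=0$ on the trajectory through $z$. Then $DI=0$, and the Jacobian matrix $I_p$ is the identity at $x=0$. Choose a closed ball $B$ about $0$ such that $I$ is defined and $\det I_p\ne0$ on a neighbourhood of $B$. Flows depend $C^1$-continuously on vector fields, so the same $B$ serves for all structures in a $C^1$-neighbourhood $\mathcal N$ of $\mathcal P$. Let $U$ be the concentric open ball of half the radius.

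Now let $f$ be any structure in $\mathcal N$, with its own integrals $I$. Put $S=I^1+iI^2$, where $i=\sqrt{-1}$, and for large $\lambda$ consider
$$
L=\lambda^{-2}\op{Re}e^{\lambda S}.
$$
Write $\theta=\lambda I^2$. Using $DS=0$, we find
$$
E_f(L)=\lambda^{-1}e^{\lambda I^1}\op{Re}\bigl(e^{i\theta}E_f(S)\bigr),\qquad
\phi=e^{\lambda I^1}\op{Re}\Bigl(e^{i\theta}\bigl(S_pS_p^t+\lambda^{-1}S_{pp}\bigr)\Bigr).
$$
If $e^{i\theta/2}S_p=a+ib$ with $a,b\in\R^2$, then $\op{Re}(e^{i\theta}S_pS_p^t)=aa^t-bb^t$. The determinant of this matrix is $-\det(a,b)^2=-(\det I_p)^2$. It does not depend on $\theta$ and is bounded away from zero on $B$. So for large $\lambda$ the matrix $\phi$ is nondegenerate on $B$, and by \eqref{E} the function $L$ is a Lagrangian of
$$
f_\lambda=f-\phi^{-1}E_f(L)=f-\lambda^{-1}W(z,\lambda I^2,\lambda^{-1}).
$$
The factors $e^{\lambda I^1}$ have cancelled here. The function $W(z,\theta,\eps)$ is $2\pi$-periodic in $\theta$, and it is smooth for $z\in B$ and $\eps$ near $0$. Hence
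$$
\|f_\lambda-f\|_{C^0(B)}=O(\lambda^{-1}),\qquad \|f_\lambda-f\|_{C^1(B)}=O(1).
$$
By interpolation, $\|f_\lambda-f\|_{C^{0,\alpha}(B)}=O(\lambda^{\alpha-1})$. Take a function $\chi$ on $STM$ supported in $B$ and equal to $1$ on $U$. The path structures $f+\chi(f_\lambda-f)$ are variational on $U$ and converge to $f$ as required. \qed

\section{Conclusion}\label{S7}

The order at which a generic jet of a path structure stops being variational is $4$ in dimension three, $3$ in dimension four, and $2$ in all higher dimensions. The topology in which a generic structure is not variational does not follow this order. In every dimension $n+1\ge3$ one can take $C^0$ for Lagrangians defined for all directions, and for definite Lagrangians on any fixed open set of directions. One can take $C^1$ for Lagrangians of arbitrary signature on such a set.

Two questions about indefinite Lagrangians, which are necessarily defined only for a part of the directions, are not settled here. The first is whether Theorem \ref{T4} has an analogue for $n\ge3$. The second is whether the word ``definite'' can be dropped from Theorem \ref{T3}. Theorem \ref{T4} does not exclude this, because the neighbourhood $\mathcal N$ is open only in the $C^1$ topology.

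\end{document}
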